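# A short proof that the free pseudospace is $n$-ample but not $(n+1)$-ample

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that the free pseudospace of dimension $n$ is $\omega$-stable, $n$-ample and not $(n+1)$-ample. We view the pseudospace as a lattice and compute forking by adding one generic element at a time. From a witness to $m$-ampleness we then obtain a single element whose best approximations in $m+1$ nested sets are distinct vertices. They form a flag, so $m\le n$.

## 1. Introduction

Write $\downarrow$ for forking independence. Following Pillay [P], a stable theory is **$m$-ample** if, after naming parameters, there are tuples $a_0,\dots,a_m$ such that

- **(A1)** $\operatorname{acl}^{eq}(a_0\dots a_{i-1}a_i)\cap\operatorname{acl}^{eq}(a_0\dots a_{i-1}a_{i+1})=\operatorname{acl}^{eq}(a_0\dots a_{i-1})$ for $0\le i<m$;
- **(A2)** $a_m\downarrow_{a_i}a_0\dots a_{i-1}$ for $1\le i<m$;
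- **(A3)** $a_m\not\downarrow a_0$.

The definition in [E, BMZ1] amounts to replacing (A2) by the stronger condition

- **(A2′)** $a_{i+1}\dots a_m\downarrow_{a_i}a_0\dots a_{i-1}$ for $1\le i<m$.

Our proof covers both definitions. Fix $n\geq 1$, and let $T_n$ be the complete theory of the free pseudospace of dimension $n$, whose construction is recalled in Section 2.

**Theorem.** *$T_n$ is $\omega$-stable and weakly eliminates imaginaries. It is $n$-ample, and every maximal flag is a witness. It is not $(n+1)$-ample.*

**Previous work.** Baudisch and Pillay [BP] constructed $T_2$ and showed that it is $\omega$-stable and 2-ample. The theorem is due to Tent [T] and, independently, to Baudisch, Martin-Pizarro and Ziegler [BMZ1]. Tent describes algebraic closure and projections by reduced paths, and obtains the upper bound by threading a reduced path through successive projections. The paper [BMZ1], extended in [BMZ2] to all right-angled buildings with infinite residues, uses a calculus of words and an explicit description of canonical bases.

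The simplest treatment I know of the axioms and of forking is that of Tent and Ziegler [TZ2], by zigzags in a lattice. I use their framework. Lemmas 1–4 below are streamlined versions of arguments in [TZ2, §§2–3], and the statement of Proposition 6 is contained in [TZ2, §4].

**What is new.** There are two main simplifications.

1. *Forking.* The proof in [TZ2] needs an amalgamation lemma for lattices, the theorem that the closure of a set is the union of the zigzags between its elements, an analysis of how zigzags cross a set, and a verification of the axioms of forking. All four are replaced here by one observation: the generic type of an interval is invariant over its endpoints.
2. *The upper bound.* We deduce it from Proposition 6 and the height of the lattice alone. No paths, words or canonical bases occur in this deduction. Its key step, Lemma 7, also gives weak elimination of imaginaries.

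No result about pseudospaces is assumed. We use the basic forking calculus of stable theories [TZ1], including the following fact.

**(F)** *In a stable theory, a global type $p$ that is invariant over a set $C$ is the unique global nonforking extension of $p|C$.*

## 2. The free pseudospace

An **$n$-lattice** is a lattice with least element $\mathbf 0$, greatest element $\mathbf 1$, and a strictly increasing integer-valued *level* function $\lambda$ with $\lambda(\mathbf 0)=-1$ and $\lambda(\mathbf 1)=n+1$. The language consists of $\le$ and a predicate for each level. The elements other than $\mathbf 0,\mathbf 1$ are *vertices*, and chains of vertices are *flags*. We write $(a,b)=\{x:a<x<b\}$. Equal elements count as comparable. *Duality* means reversing the order and replacing level $i$ by $n-i$.

A **zigzag** of length $k\ge0$ is a sequence $z_0,\dots,z_k$ in which consecutive terms are distinct and comparable, and each inner term is the join or the meet of its two neighbours. These two neighbours are then incomparable. Segments and reversals of zigzags are zigzags. We need one further operation.

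**Shortening.** If $z_0,\dots,z_k$ is a zigzag and $c$ lies weakly between $z_0$ and $z_1$, then $c,z_1,\dots,z_k$ is a zigzag, where $c$ is omitted if $c=z_1$. Indeed, $z_0\le c\le z_1=z_0\vee z_2$ implies $z_1=c\vee z_2$, and dually.

Consider the following self-dual first-order axiom schemes for $n$-lattices.

- **(Z)** A zigzag with comparable ends has length at most 1.
- **(R)** If $a<b$ and $\lambda(a)<i<\lambda(b)$, then $(a,b)$ has infinitely many elements of level $i$.

Given such $a,b,i$ in an $n$-lattice $A$, the **simple extension of type $(a,b,i)$** adds one element $x$ of level $i$, with
$$c<x\iff c\le a,\qquad x<c\iff b\le c\qquad(c\in A).$$

**Lemma 1.** *A simple extension $A\cup\{x\}$ is an $n$-lattice with $A$ as a sublattice. If $A$ satisfies (Z), so does $A\cup\{x\}$.*

*Proof.* For $c\in A$, the join $x\vee c$ is $x$ if $c\le a$, and is $b\vee c$ otherwise. If two elements of $A$ lie below $x$, their join in $A$ is at most $a$. So joins in $A$ remain joins. Meets are dual.

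Suppose $z_0,\dots,z_k$ is a zigzag with comparable ends and $k\ge2$. It must contain $x$, and $x$ is not an inner term because $A$ is a sublattice. So $x$ is an end, and $K=\{z_0,z_k,a,b\}$ is a chain. Shorten the zigzag at each end equal to $x$, replacing $x$ by $a$ or $b$. The result is a zigzag in $A$ that contains $z_1,\dots,z_{k-1}$ and has its ends in $K$. By (Z) it has no inner terms. Hence all the $z_j$ lie in $K$, although $z_0$ and $z_2$ are incomparable. ∎

The **free pseudospace** $M_n$ of [T] is a graph with levels $0,\dots,n$ and edges only between adjacent levels. It is built from the empty graph by performing each possible step of the following two kinds infinitely often:

- add a vertex joined to at most one old vertex;
- given a path $u,v,w$ of ascending levels, add a new vertex joined to $u$ and $w$.

Order the vertices by ascending paths, and adjoin $\mathbf 0$ and $\mathbf 1$. The order and the graph are definable from each other.

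A step of the first kind is a simple extension of type $(\mathbf 0,\mathbf 1,i)$, $(u,\mathbf 1,i)$ or $(\mathbf 0,w,i)$. A step of the second kind is one of type $(u,w,i)$. By Lemma 1, $M_n$ is an $n$-lattice satisfying (Z). It satisfies (R) because every flag extends to one with $n+1$ vertices, and each vertex of such a flag can be replaced in infinitely many ways. The same applies to the limits constructed in [BMZ1] and [TZ2], which are also built by simple extensions.

In the next section, *model* means an $n$-lattice satisfying (Z) and (R). We shall see that these are exactly the models of $T_n=\operatorname{Th}(M_n)$.

## 3. Generic elements

A subset $A$ of a model is **closed** if it contains $\mathbf 0$, $\mathbf 1$ and every zigzag whose ends lie in $A$. Intersections of closed sets are closed. By (Z), every chain containing $\mathbf 0$ and $\mathbf 1$ is closed.

A closed set $A$ is a sublattice, since $u,u\vee v,v$ and $u,u\wedge v,v$ are zigzags for incomparable $u,v$. As the height is finite, every element $y$ has best approximations in $A$:
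$$y_A^-=\max\{c\in A:c\le y\},\qquad y_A^+=\min\{c\in A:y\le c\}.$$

Call $x\in(a,b)$ **generic in $(a,b)$ over** a set $A$ if no zigzag contained in $(a,b)$ joins $x$ to an element of $A$. In particular $x\notin A$.

**Lemma 2.** *Let $A$ be closed, let $a,b\in A$, and let $x$ be generic in $(a,b)$ over $A$. Then $A\cup\{x\}$ is closed, and it is the simple extension of $A$ of type $(a,b,\lambda(x))$.*

*Proof.* If $x_A^->a$, then $x,x_A^-$ is a zigzag in $(a,b)$ from $x$ to $A$. So $x_A^-=a$, and dually $x_A^+=b$. This gives the second assertion.

For the first, by (Z) we need only consider a zigzag $x=z_0,\dots,z_k$ with $k\geq1$ and $z_k\in A$. By genericity it leaves $(a,b)$. Let $z_j$ be its first term outside $(a,b)$. By duality assume $z_{j-1}<z_j$, so that $z_j\not<b$. Put $c=b\wedge z_j$. Since $z_{j-1}\le c\le z_j$, shortening gives zigzags
$$z_0,\dots,z_{j-1},c\qquad\text{and}\qquad c,z_j,\dots,z_k.$$

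Suppose $c<b$. Then $c\ne z_j$, and $b,c,z_j,\dots,z_k$ is a zigzag, so $c\in A$. The first displayed zigzag now contradicts genericity.

Hence $c=b$, and the second displayed zigzag shows that $z_j,\dots,z_k\in A$. Finally $x<b\le z_j$, so $j=1$ by (Z). ∎

A **construction** over a closed set $A$ is a finite sequence $x_1,\dots,x_r$ in which each $x_j$ is generic over $A_{j-1}=A\cup\{x_1,\dots,x_{j-1}\}$ in some interval with endpoints in $A_{j-1}$. By Lemma 2, all the $A_j$ are closed. The construction *reaches* the elements of $A_r$.

**Lemma 3.** *If $A\subseteq D$ are closed, every $x\in D$ is reached by a construction over $A$ that stays in $D$.*

*Proof.* We may assume that $x\in(a,b)$ with $a,b\in A$. Use induction on $\lambda(b)-\lambda(a)$, for all $A$ and $x$ at once. If $x$ is generic in $(a,b)$ over $A$, we are done. Otherwise there is a zigzag $z_0,\dots,z_k=x$ in $(a,b)$ with $z_0\in A$, and it lies in $D$. Each $z_{j+1}$ lies in one of the shorter intervals $(a,z_j)$ and $(z_j,b)$. So once $z_j$ has been reached, the induction hypothesis lets us continue the construction to reach $z_{j+1}$. ∎

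In particular, every finite set lies in a finite closed set.

**Lemma 4.** *In a $\kappa$-saturated model, with $\kappa$ infinite, let $A$ be closed and $|A|<\kappa$. If $a<b$ lie in $A$ and $\lambda(a)<i<\lambda(b)$, then some element of level $i$ is generic in $(a,b)$ over $A$.*

*Proof.* The requirement is a partial type over $A$, so it suffices to satisfy its finite parts. Use induction on $\lambda(b)-\lambda(a)$. If this is 2, then $(a,b)$ is an antichain, genericity just means $x\notin A$, and (R) applies.

Otherwise, by duality, assume $i+1<\lambda(b)$. By (R) and Lemma 3, we may enlarge $A$ to contain some $x_0\in(a,b)$ of level $i$. By induction there are arbitrarily long constructions $x_1,\dots,x_{2k}$ over $A$ in which

- for odd $j$, the element $x_j$ has level $i+1$ and is generic in $(x_{j-1},b)$;
- for even $j$, the element $x_j$ has level $i$ and is generic in $(a,x_{j-1})$.

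For $j\ge2$, Lemma 2 applied to $x_j$ and $x_{j-1}$ shows that $x_{j-1}$ is the only element of $A_{j-1}\cap(a,b)$ comparable with $x_j$. A zigzag in $(a,b)$ from $x_{2k}$ to $A$ stays in the closed set $A_{2k}$. It must therefore pass through $x_{2k-1},\dots,x_1$, and so has length at least $2k$. Since $k$ is arbitrary, the type is finitely satisfiable. ∎

Now take two $\kappa$-saturated models. The isomorphisms between their closed subsets of size less than $\kappa$ form a back-and-forth system. Indeed, Lemma 3 reaches any given element by a construction, Lemma 4 copies each step on the other side, and by Lemma 2 the extended map is again an isomorphism of closed sets. The system is nonempty because $\{\mathbf 0,\mathbf 1\}$ is closed. Thus the axioms are complete, and they axiomatise $T_n$.

From now on we work in a monster model $\mathbb M$ of $T_n$, and parameter sets are small. We write $\operatorname{acl}$ for algebraic closure in the home sort.

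**Proposition 5.**

1. *Isomorphisms between closed sets are elementary.*
2. *For $a<b$ and $\lambda(a)<i<\lambda(b)$, the condition "$x$ has level $i$ and is generic in $(a,b)$ over $\mathbb M$" determines a complete nonalgebraic global type, which is invariant over $\{a,b\}$.*
3. *A set is closed if and only if it is algebraically closed.*
4. *$T_n$ is $\omega$-stable.*

*Proof.* (1) follows from the back-and-forth argument.

(2) Over each closed set containing $a,b$, the condition is consistent by Lemma 4, and complete by Lemma 2 and (1). It is visibly invariant over $\{a,b\}$, and it implies $x\ne c$ for all $c\in\mathbb M$.

(3) All zigzags from $u$ to $v$ lie in one finite closed set, so their terms are algebraic over $u,v$. Thus algebraically closed sets are closed. Conversely, an element outside a closed set $A$ occurs in a construction over $A$. By (2) it is not algebraic over $A$.

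(4) A countable elementary submodel $A$ is closed by (3), so every element is reached by a construction over $A$. By Lemma 2 and (1), the type of a construction over $A$ is determined by its finite list of levels and endpoints. Each endpoint is an element of $A$ or an earlier term, which we record by its index. There are only countably many such lists. ∎

## 4. Forking

**Proposition 6.** *Let $A,B,C$ be closed, with $C\subseteq A\cap B$. Then $A\downarrow_CB$ if and only if*

- **(i)** *$A\cup B$ is closed, and*
- **(ii)** *$y_B^-,y_B^+\in C$ for every $y\in A$.*

*Moreover, types over closed sets are stationary.*

*Proof.* Suppose $A\downarrow_CB$, and let $y\in A$. Reach $y$ by a construction $x_1,\dots,x_r$ over $C$ inside $A$, with intervals $(u_j,v_j)$. Then $x_j\downarrow_{Cx_1\dots x_{j-1}}B$. By (F) and Proposition 5(2), $x_j$ is generic in $(u_j,v_j)$ over $Bx_1\dots x_{j-1}$. So *the same sequence is a construction over $B$*.

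Hence $B\cup\{x_1,\dots,x_r\}$ is closed, and all zigzags from $y$ to $B$ lie in $A\cup B$. This proves (i). By Lemma 2,
$$(x_j)_B^-=(u_j)_B^-\qquad\text{and}\qquad(x_j)_B^+=(v_j)_B^+.$$
As $u_j,v_j\in C\cup\{x_1,\dots,x_{j-1}\}$, induction on $j$ shows that these elements lie in $C$. This proves (ii).

Conversely, assume (i) and (ii). Condition (ii) says that $y_B^\pm=y_C^\pm$ for $y\in A$. It implies that $A\cap B=C$, and that the orders on $A$ and $B$ determine the order on $A\cup B$. Take an elementary map $f:A\to A'$ over $C$ with $A'\downarrow_CB$. By the first part, $A'$ also satisfies (i) and (ii). So $f\cup\mathrm{id}_B$ is an isomorphism of closed sets, and hence elementary. Thus $A\downarrow_CB$. Since this applies to every such $f$, the nonforking extension is unique. ∎

We shall not need zigzags again. The next lemma is modelled on Hrushovski's proof that his strongly minimal set is CM-trivial [H].

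**Lemma 7.** *Let $A,B\subseteq N$ be closed sets, and let $d$ be a real tuple such that*
$$d\downarrow_AN,\qquad \operatorname{acl}(dB)\cap N=B,\qquad d\not\downarrow_{A\cap B}B.$$
*Then there are $y\in\operatorname{acl}(dB)$ and a sign $\varepsilon\in\{-,+\}$ with $y_B^\varepsilon\notin A$ and $y_N^\varepsilon\in A$.*

*Proof.* Put $F=\operatorname{acl}(dA)\cap\operatorname{acl}(dB)$. By Proposition 6, $\operatorname{acl}(dA)\cup N$ is closed, so it contains $\operatorname{acl}(dB)$. Intersecting with $\operatorname{acl}(dB)$ gives $\operatorname{acl}(dB)=F\cup B$. In particular $F\cup B$ is closed.

But $F$ contains $d$, so $F\not\downarrow_{A\cap B}B$. Condition (ii) must therefore fail: $y_B^\varepsilon\notin A$ for some $y\in F$ and some $\varepsilon$. Finally, $y_N^\varepsilon\in A$ by (ii) applied to $\operatorname{acl}(dA)\downarrow_AN$. ∎

Weak elimination of imaginaries now follows by a standard argument.

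**Corollary 8.** *For closed $A,B$ we have $\operatorname{acl}^{eq}(A)\cap\operatorname{acl}^{eq}(B)=\operatorname{acl}^{eq}(A\cap B)$. Moreover, $T_n$ weakly eliminates imaginaries.*

*Proof.* Let $e$ lie in the left-hand side, and put $N=\operatorname{acl}(AB)$. Choose a finite real tuple $d$ with $e\in\operatorname{dcl}^{eq}(d)$ and $d\downarrow_eN$. Then $d\downarrow_AN$ and $d\downarrow_BN$. By the latter, $y_N^\pm=y_B^\pm$ for all $y\in\operatorname{acl}(dB)$. So $\operatorname{acl}(dB)\cap N=B$, and the conclusion of Lemma 7 fails. Hence $d\downarrow_{A\cap B}B$, which gives $e\in\operatorname{acl}^{eq}(A\cap B)$.

Now let $e$ be any imaginary, with $e\in\operatorname{dcl}^{eq}(d)$ for a finite real tuple $d$. Take $d'\equiv_ed$ with $d'\downarrow_ed$. The finite closed set $C=\operatorname{acl}(d)\cap\operatorname{acl}(d')$ lies in $\operatorname{acl}^{eq}(e)$, and $e\in\operatorname{acl}^{eq}(C)$ by the first part. Since $\operatorname{tp}(d/C)$ is stationary, so is the algebraic type $\operatorname{tp}(e/C)$. Thus $e\in\operatorname{dcl}^{eq}(C)$. ∎

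## 5. Ampleness

### $T_n$ is $n$-ample

Let $a_0<\dots<a_n$ be a maximal flag. Any subset of it, together with $\mathbf 0$ and $\mathbf 1$, is a chain and hence closed. So (A1) follows from Corollary 8. Proposition 6, applied to
$$A=\{\mathbf 0,a_i,\dots,a_n,\mathbf 1\},\qquad B=\{\mathbf 0,a_0,\dots,a_i,\mathbf 1\},\qquad C=\{\mathbf 0,a_i,\mathbf 1\},$$
gives (A2′). It also gives (A3), because the best lower approximation of $a_n$ in $\{\mathbf 0,a_0,\mathbf 1\}$ is $a_0\notin\{\mathbf 0,\mathbf 1\}$. ∎

### $T_n$ is not $(n+1)$-ample

Let $m\ge2$, and suppose $a_0,\dots,a_m$ satisfy (A1)–(A3) over a parameter set $P$. We show that $m\le n$. By Corollary 8, we may replace $P$ and the $a_i$ by interalgebraic real tuples. Put $d=a_m$ and
$$B_i=\operatorname{acl}(Pa_0\dots a_i)\quad(-1\le i\le m),\qquad G_i=\operatorname{acl}(B_{i-2}\,a_i)\quad(1\le i\le m),$$
so that $B_{-1}=\operatorname{acl}(P)$. For $1\le i\le m$, conditions (A1)–(A3) give
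$$G_i\cap B_{i-1}=B_{i-2},\qquad d\downarrow_{G_i}B_i,\qquad d\not\downarrow_{B_{-1}}B_0.$$
(The independence is trivial for $i=m$.)

For $y\in\operatorname{acl}(dB_0)$ write $y_i=y_{B_i}^-$. Then $y_0\le y_1\le\dots\le y_m\le y$. We claim that
$$y_i=y_{i-1}\ \Longrightarrow\ y_{i-1}=y_{i-2}\qquad(2\le i\le m).\tag{$*$}$$
Indeed, $B_0\subseteq G_i$, so $y\in\operatorname{acl}(dG_i)$, and Proposition 6(ii) gives $y_i\in G_i$. If $y_i=y_{i-1}$, this element lies in $G_i\cap B_{i-1}=B_{i-2}$, and therefore equals $y_{i-2}$.

If such a $y$ lies in $B_1$, then $y_2=y_1=y$, so $y=y_0\in B_0$ by $(*)$. Thus $\operatorname{acl}(dB_0)\cap B_1=B_0$, and Lemma 7 applies with $A=G_1$, $B=B_0$ and $N=B_1$. By duality we may assume that the sign it provides is $-$. We obtain $y\in\operatorname{acl}(dB_0)$ with
$$y_0\notin G_1\qquad\text{and}\qquad y_1\in G_1.$$
Hence $y_0<y_1$. Since $\mathbf 0,\mathbf 1\in G_1$, we also have $y_0\ne\mathbf 0$ and $y\ne\mathbf 1$. By $(*)$ and induction,
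$$\mathbf 0<y_0<y_1<\dots<y_m\le y<\mathbf 1.$$
So $y_0,\dots,y_m$ is a flag with $m+1$ vertices. Vertices have only $n+1$ possible levels, so $m\le n$.

As $n+1\ge2$, the theory $T_n$ is not $(n+1)$-ample. Together with Proposition 5(4) and Corollary 8, this completes the proof of the Theorem. ∎
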